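\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{{\rm tr}}
\def\Z{{\cal Z}}
\def\D{{\cal D}}
\def\dd{{\rm d}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\Large\bf Exact de Sitter compactifications at finite $\alpha'$}

\vskip 1cm
Claude. Autonomous unpublished manuscript

\vskip 2cm
\textbf{Abstract}
\end{center}
\begin{quote}
The doubled $\alpha'$-geometry of Hohm, Siegel and Zwiebach is a duality
invariant theory of gravity whose $\alpha'$ corrections are completely known
and contain no free coefficients. We show that it has exact solutions in which
four-dimensional de Sitter space, with $H^2=2/\alpha'$, multiplies a compact
Riemannian manifold. The dilaton is constant and the de Sitter group is
unbroken, so these are de Sitter vacua in both string and Einstein frame. We
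also classify the spatially flat de Sitter cosmologies with a linear dilaton.
The theory is not a conventional string theory, and the four-dimensional
vacua, like its flat space, are unstable.
\end{quote}
\end{titlepage}

Whether classical string theory allows de Sitter space depends on its
higher-derivative $\alpha'$ corrections. The two-derivative equations have no
de Sitter compactifications, and for the heterotic string it is known that none
arises at any order of perturbation theory in $\alpha'$ \cite{Gautason}. What
remains is the possibility that all orders act together. Hohm and Zwiebach made
this idea concrete \cite{HZessay,HZ}. They showed that $O(d,d)$ duality reduces
the corrections to the Friedmann equations to one function $f(H)$ of the Hubble
parameter, and that a suitable $f$ gives de Sitter solutions. Their function
was chosen by hand, however, and is not known to come from a covariant
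spacetime theory. Their dilaton also runs, and the Einstein-frame metric is not
de Sitter.

Later work treated the Einstein frame \cite{Krishnan} and added matter
\cite{Bernardo}. N\'u\~nez and Rost \cite{NunezRost} found the conditions on
$f$ for de Sitter solutions with constant dilaton and a static internal torus.
All these existence results are conditional on the unknown function. For the
conventional strings its first Taylor coefficients have been computed
\cite{CHM3}, and there are approximate resummations \cite{Basile}. One duality
invariant theory is known in full, namely the doubled $\alpha'$-geometry of
Hohm, Siegel and Zwiebach (HSZ) \cite{HSZ}. It is derived from a chiral
worldsheet theory and is exactly gauge invariant in any dimension $D$. Besides
the metric, $b$-field and dilaton it has massive fields, some of them ghosts,
whose elimination produces an infinite series of $\alpha'$ corrections
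\cite{HNZ}. The result closest to ours is due to Codina, Hohm and Marques
\cite{CHM}. They found de Sitter solutions of this theory in the limit
$\alpha'\to\infty$, which for $D=5$ are also de Sitter in Einstein frame, and
they followed them to first order in $1/\alpha'$.

Here we find de Sitter vacua of HSZ theory at finite $\alpha'$, with no
approximation. Our main result is the following. {\em Let $M_1,\ldots,M_r$ be de
Sitter spaces, anti-de Sitter spaces, spheres or orientable hyperbolic
manifolds, of dimensions $n_a\geq2$, $n_a\neq3$, whose sectional curvatures
obey}
\be\label{main}
 K_a \ = \ \pm\,\frac{2}{\alpha'\,|n_a-3|}\;,\qquad\qquad
 \sum_{a=1}^r n_a(n_a-1)K_a \ = \ 0\;.
\ee
{\em Then the product of the $M_a$ with any flat torus carries an exact solution
of HSZ theory with the product metric and a constant dilaton. The infinitesimal
isometries of each factor are symmetries of the solution.} In particular, for
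every $D\geq8$ there is a vacuum
\be\label{dS4}
 dS_4\times\Sigma_4\times T^{D-8}\;,\qquad\qquad H^2 \ = \ \frac{2}{\alpha'}\;,
\ee
where $\Sigma_n$ denotes a compact orientable hyperbolic $n$-manifold.

We first recall the field equations, which say that two worldsheet operators
obey a Virasoro algebra. We then realize the isometries of a space of constant
curvature by currents and solve the equations with the Sugawara and coset
constructions \cite{Sugawara}. Current algebras of this kind are familiar from
chiral differential operators on homogeneous spaces \cite{GMS}, and operators
quadratic in currents have served as constraints for ambitwistor strings in
anti-de Sitter space \cite{ambi}. What is new is that they solve the equations
of a theory with finite tension and fix the curvature in terms of $\alpha'$.
Finally we turn to the exact Friedmann equations, which confirm (\ref{main})
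independently and give further de Sitter solutions.

We set $\alpha'=1$ and take all fields to depend on $D$ ordinary coordinates.
The worldsheet theory of \cite{HSZ} then consists of free chiral fields
$x^\mu(z)$ and $P_\mu(z)$, of weights zero and one, with
$P_\mu(z)\,x^\nu(0)\sim\delta_\mu^\nu/z$. Composite operators are Wick ordered,
a prime denotes $\partial_z$, and operators on the right of an operator product
sit at $z=0$. A background is a pair of operators
\be\label{ST}
\begin{split}
 S \ &= \ P_\mu x'^\mu+\tfrac12\,\Phi''\;,\\
 T \ &= \ \tfrac12\, g^{\mu\nu}P_\mu P_\nu+A^\mu{}_\nu P_\mu x'^\nu
   +\tfrac12 B_{\mu\nu}x'^\mu x'^\nu+\big(C^\mu P_\mu+E_\mu x'^\mu\big)'\;,
\end{split}
\ee
with coefficients depending on $x$. Here $\Phi$ is the duality invariant
dilaton, $(g,A,B)$ are the components of the unconstrained `double metric', and
$C,E$ are auxiliary. Every operator of weight two has the form shown for $T$.
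The complete field equations are \cite[eq.~(1.12)]{HSZ}
\be\label{eom}
\begin{split}
 S(z)S(0) \ \sim \ T(z)T(0) \ &\sim \ \frac{D}{z^4}+\frac{2S}{z^2}+\frac{S'}{z}\;,\\
 S(z)T(0) \ &\sim \ \frac{\delta}{z^4}+\frac{2T}{z^2}+\frac{T'}{z}\;,
\end{split}
\ee
with $\delta=0$. The $SS$ product holds for any $\Phi$. The remaining
conditions fix $C,E$ and give the Euler-Lagrange equations of the HSZ action,
with $\delta=0$ being the dilaton equation.

It is useful to postpone the dilaton equation. We call a pair that obeys
(\ref{eom}) with some constant $\delta$ a {\em block} of defect $\delta$.
Operators built from disjoint sets of coordinates have regular products.
Adding the operators $S$ and $T$ of several blocks therefore gives a block on
the product space, and the defects add. A flat torus, with constant $\Phi$ and
$T=\frac12(P^2+x'^2)$, has $\delta=0$. It thus suffices to find curved blocks
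whose defects cancel.

We must also say what the metric of a background is. Gauge transformations are
generated by operators $\Xi=\xi^\mu P_\mu+\omega_\mu x'^\mu$, which we write as
pairs $(\xi,\omega)$ of a vector field and a one-form. The variation of an
operator ${\cal O}$ is the residue of $\Xi(z){\cal O}(0)$. Each contraction
removes one $P$, so the terms with two $P$'s in the variation of $T$ come from
a single contraction of $\xi^\mu P_\mu$ with $\frac12g^{\mu\nu}P_\mu P_\nu$.
This gives the Lie derivative. Hence $g^{\mu\nu}$ is a tensor, with no $\alpha'$
correction, and is inert under $b$-field gauge transformations. It reduces to
the usual inverse metric at low energies, and we take it as the inverse
string-frame metric. Since $e^{-\Phi}$ is an uncorrected density \cite{HSZ},
the relation
\be\label{dilaton}
 e^{-\Phi} \ = \ \sqrt{|g|}\;e^{-2\phi}
\ee
defines a scalar dilaton $\phi$.

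We will need two operator products, both immediate from Wick's theorem and
both given in \cite{HSZ}. The first is
$\Xi_1(z)\Xi_2(0)\sim\langle\Xi_1|\Xi_2\rangle/z^2+[\Xi_1,\Xi_2]/z$, with
\be\label{bracket}
\begin{split}
 \langle\Xi_1|\Xi_2\rangle \ &= \ \iota_1\omega_2+\iota_2\omega_1
     -\partial_\nu\xi_1^\mu\,\partial_\mu\xi_2^\nu\;,\\
 [\Xi_1,\Xi_2] \ &= \ \Big(\,[\xi_1,\xi_2]\;,\;\;
   \iota_1\dd\omega_2-\iota_2\dd\omega_1+\dd(\iota_1\omega_2)
   -\partial_\mu\xi_2^\nu\;\dd(\partial_\nu\xi_1^\mu)\Big)\;.
\end{split}
\ee
Here $\iota_k$ is contraction with $\xi_k$, and the last term of each line
comes from the double contraction. The second is
\be\label{SXi}
 S(z)\,\Xi(0) \ \sim \ \frac{e^{\Phi}\partial_\mu(e^{-\Phi}\xi^\mu)}{z^3}
   +\frac{\Xi}{z^2}+\frac{\Xi'}{z}\;.
\ee

Consider now an $n$-dimensional space of constant curvature $K\neq0$. Let
$\eta_{\mu\nu}$ be a flat metric of any signature, used below to raise and
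lower indices, and put
\be
 y \ = \ \sqrt{1-Kx^2}\;,\qquad\qquad
 y_\mu \ \equiv \ \partial_\mu y \ = \ -\frac{Kx_\mu}{y}\;.
\ee
The space is the quadric $x^2+y^2/K=1/K$. On the patch $y>0$ its inverse metric
and the density (\ref{dilaton}), for a constant dilaton $\phi_0$, are
\be\label{metric}
 g^{\mu\nu} \ = \ \eta^{\mu\nu}-Kx^\mu x^\nu\;,\qquad\qquad
 e^{-\Phi} \ = \ \frac{e^{-2\phi_0}}{y}\;.
\ee
The Killing vectors are $x_\mu\partial_\nu-x_\nu\partial_\mu$ and
$\xi_\mu=y\,\partial_\mu$. We lift them to the currents
\be\label{currents}
 J_{\mu\nu} \ = \ (x_\mu\partial_\nu-x_\nu\partial_\mu\,,\,0)\;,\qquad
 J_\mu \ = \ (\xi_\mu\,,\,\omega_\mu)\;,\qquad
 \omega_\mu \ = \ \frac1y\Big(K\,\dd x_\mu+\tfrac12\,y_\mu\,\dd y\Big)\;.
\ee
From here on the index on $\xi_\mu$ and $\omega_\mu$ labels the current, and
$\iota_\mu$ is contraction with $\xi_\mu$.

Let us verify that these currents close. We have
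$\iota_\mu\omega_\nu=K\eta_{\mu\nu}+\frac12y_\mu y_\nu$, and rotations leave
$y$ invariant. The double poles in (\ref{bracket}) are therefore
\be
\begin{split}
 \langle J_{\mu\nu}|J_{\rho\sigma}\rangle \ &= \
   2(\eta_{\mu\rho}\eta_{\nu\sigma}-\eta_{\mu\sigma}\eta_{\nu\rho})\;,\\
 \langle J_{\mu\nu}|J_\rho\rangle \ &= \
   \frac{K}{y}(x_\mu\eta_{\nu\rho}-x_\nu\eta_{\mu\rho})
   -(\eta_{\mu\rho}\,y_\nu-\eta_{\nu\rho}\,y_\mu) \ = \ 0\;,\\
 \langle J_\mu|J_\nu\rangle \ &= \ (2K\eta_{\mu\nu}+y_\mu y_\nu)-y_\mu y_\nu
   \ = \ 2K\eta_{\mu\nu}\;.
\end{split}
\ee
The vector field of $J_{\mu\nu}$ is linear in $x$, so $[J_{\mu\nu},\,\cdot\,]$
is the ordinary Lie derivative and simply rotates the currents. The vector part
of $[J_\mu,J_\nu]$ is $-K(x_\mu\partial_\nu-x_\nu\partial_\mu)$. For its
one-form part we use $\dd\omega_\mu=\frac K2\,\dd(y^{-1})\wedge\dd x_\mu$ and
find
\be
\begin{split}
 \iota_\mu\dd\omega_\nu-\iota_\nu\dd\omega_\mu \ &= \
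    \frac{K^2}{2y^2}\,(x_\mu\dd x_\nu-x_\nu\dd x_\mu)\;,\\
 \dd(\iota_\mu\omega_\nu)-y_\mu\dd y_\nu \ &= \
    \tfrac12(y_\nu\dd y_\mu-y_\mu\dd y_\nu)
    \ = \ -\frac{K^2}{2y^2}\,(x_\mu\dd x_\nu-x_\nu\dd x_\mu)\;.
\end{split}
\ee
The two contributions cancel, so $[J_\mu,J_\nu]=-KJ_{\mu\nu}$. Introduce an
index $A=(\mu,\bullet)$ with $\eta_{\bullet\bullet}=1/K$ and
$J_{\bullet\mu}=J_\mu/K$. Our results then combine into
\be\label{affine}
 J_{AB}(z)J_{CD}(0) \ \sim \
 \frac{2(\eta_{AC}\eta_{BD}-\eta_{AD}\eta_{BC})}{z^2}
 +\frac{\eta_{BC}J_{AD}-\eta_{AC}J_{BD}-\eta_{BD}J_{AC}+\eta_{AD}J_{BC}}{z}\;.
\ee
This is a real form of the affine algebra $so(n+1)$ at level $k=-2$, in the
normalization where $n+1$ free fermions have level one and the dual Coxeter
number is $n-1$. The Killing vectors preserve the density (\ref{metric}), so by
(\ref{SXi}) the currents are primary of weight one with respect to $S$.

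We can now build $T$. Let $\Omega=\frac12(J_{AB}J^{AB})$ be the normal-ordered
Casimir operator. The algebra (\ref{affine}) gives
\be
 J_{AB}(z)\,\Omega(0) \ \sim \ \big(4-2(n-1)\big)\frac{J_{AB}}{z^2}\;,
\ee
where the first term comes from the level and the second from the Casimir of
the adjoint representation. For $n\neq3$ the Sugawara construction
\cite{Sugawara} thus gives a Virasoro operator
\be\label{L}
 L \ = \ -\frac{\Omega}{2(n-3)}\;,\qquad\qquad
 c \ = \ \frac{k\,\dim so(n+1)}{k+n-1} \ = \ -\frac{n(n+1)}{n-3}\;.
\ee
The currents are primary of weight one for both $L$ and $S$. By the coset
construction, $S-L$ is then a Virasoro operator of central charge $2n-c$ whose
product with $L$ is regular. For either sign $\epsilon=\pm1$ we define
\be\label{T}
 T \ = \ \epsilon\,\big((S-L)-L\big)\;.
\ee
Up to this sign, $S$ and $T$ are the sum and difference of two commuting
Virasoro operators. They therefore obey (\ref{eom}), with $D$ replaced by $n$
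and $\delta=\epsilon(n-c)$.

It remains to match the metric in $T$ with (\ref{metric}). Passing from the
normal-ordered product in $\Omega$ to Wick ordering only produces terms with
fewer than two $P$'s. Omitting all such terms, we have
\be
 \Omega \ = \ x^2P^2-(x\cdot P)^2+\frac{y^2}{K}P^2+\cdots
  \ = \ \frac1K\,g^{\mu\nu}P_\mu P_\nu+\cdots\;,\qquad
 T \ = \ \frac{\epsilon\,g^{\mu\nu}P_\mu P_\nu}{K(n-3)}+\cdots\;.
\ee
Comparison with (\ref{ST}) determines the curvature, and with it the defect:
\be\label{block}
 K \ = \ \frac{2\epsilon}{n-3}\;,\qquad\qquad
 \delta \ = \ \epsilon\,\frac{2n(n-1)}{n-3} \ = \ n(n-1)K\;.
\ee
The defect of the block is exactly its scalar curvature. Both signs of $K$
occur, and the condition that the defects cancel is (\ref{main}). Moreover,
$J_{AB}(z)S(0)$ and $J_{AB}(z)L(0)$ are pure double poles. The gauge
transformations generated by the currents thus leave $S$ and $T$ invariant, so
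the isometries preserve all fields, including the massive ones. This symmetry
does not depend on which combination of fields one calls the metric.

So far we have worked in the patch $y>0$. To finish the proof we glue copies of
it by finite gauge transformations. Let $G$ be the identity component of the
isometry group of the quadric, and let $\gamma\in G$ take a point $p$ of the
patch to another point of the patch. Both the patch and the stabilizer of $p$
are connected, so there is a path $\gamma_s$ from $1$ to $\gamma$ with
$\gamma_s p$ inside the patch. We integrate along this path the gauge
transformations generated by the currents. By (\ref{bracket}), functions and
vector parts are transported along the flow, and one-form parts are transported
with a source given by the vector parts. These linear equations can be solved
near $p$. The result is a map $\Theta_\gamma$ that preserves operator products,
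fixes $S$ and $T$, acts on functions through $\gamma$, and acts on the currents
through the adjoint representation.

The last two properties determine $\Theta_\gamma$ uniquely. Indeed, $P_\mu$
differs from the normal-ordered product of $y^{-1}$ and $J_\mu$ by a one-form,
so functions and currents generate all operators. Hence $\Theta_\gamma$ does
not depend on the path, and these maps compose according to the group law. The
block therefore exists on any manifold covered by charts whose transition
functions lie in $G$. This includes global (anti-)de Sitter space, the sphere,
and every orientable hyperbolic manifold, and the main result follows. Compact
orientable hyperbolic manifolds exist in all dimensions $n\geq2$ \cite{Borel}.

The first few defects are
\be
\begin{array}{c|ccccccc}
 n & 2 & 4 & 5 & 6 & 7 & 8 & 9\\ \hline
 |\delta| & 4 & 24 & 20 & 20 & 21 & 112/5 & 24
\end{array}
\ee
The defect $+24$ of $dS_4$ is cancelled by $\Sigma_4$, which gives (\ref{dS4}).
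It is also cancelled by $\Sigma_2\times\Sigma_5$, by $\Sigma_9$, or by a
product of six Riemann surfaces. More generally, $dS_n\times\Sigma_n$ is a
solution for all $n\geq2$ other than three. A torus can be added to
(\ref{dS4}) to reach $D=10$ or $D=26$. The dilaton and the internal volume are
constant, so the Einstein metric, in $D$ or in four dimensions, is a constant
multiple of the string metric. The value $\phi_0$ is arbitrary, and the string
coupling can be taken as small as one likes.

We next ask which other de Sitter solutions the theory has, allowing the
dilaton to run. Take a spatially flat cosmology in $d+1$ dimensions, multiplied
by an arbitrary block $Y$ of defect $\delta_Y$. We use the reduction of
\cite{CHM}, in which the fields depend only on $t$ and the components of the
double metric that mix time and space vanish. The spatial components form a
$2d\times2d$ matrix
\be
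 \Z \ = \ \begin{pmatrix} W & U\\ g^{-1} & W^t\end{pmatrix}\;,
\ee
where $g$ is the spatial metric, $U$ is symmetric and $W$ is arbitrary. After
two auxiliary fields are eliminated, the exact Lagrangian at unit lapse is
\cite[eq.~(3.1)]{CHM}
\be\label{lag}
 e^{-\Phi}\Big(\tfrac12\tr\big(\Z-\tfrac13\Z^3\big)-\tfrac18\tr\,\dot\Z^2
 -\dot\Phi^2+\tfrac1{16}\dddot\Phi^{\,2}+\tfrac1{12}\ddot\Phi^{\,3}
 +\tfrac23\,\delta_Y\Big)\;.
\ee
We have added the last term, which is the Lagrangian of $Y$. To see this,
recall that the HSZ Lagrangian is
$\langle T|S\rangle-\frac16\langle T|T\star T\rangle$, and that a block has
$\langle T|S\rangle=\delta$ and $T\star T=2S$ \cite{HSZ}. For constant
$\dot\Phi=-Q$ the higher derivatives of $\Phi$ drop out, and the equations for
$\Z$, $\Phi$ and the lapse \cite[eq.~(3.3)]{CHM} are equivalent to
\be\label{friedmann}
 \ddot\Z+Q\dot\Z \ = \ 2(\Z^2-1)\;,\qquad
 \tr\,\dot\Z^2 \ = \ 0\;,\qquad
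 Q^2+\tfrac12\tr\big(\Z-\tfrac13\Z^3\big)+\tfrac23\,\delta_Y \ = \ 0\;.
\ee

Let us solve these equations for $g=e^{2Ht}\,{\bf 1}$ with constant $H\neq0$,
assuming nothing about $W(t)$ and $U(t)$. The lower left block of the first
equation fixes the symmetric part of $W$:
\be
 W \ = \ w+e^{-2Ht}\,b(t)\;,\qquad w \ \equiv \ H^2-\tfrac12HQ\;,\qquad b^t=-b\;.
\ee
The antisymmetric and symmetric parts of the upper left block then give
\be
 \dot b \ = \ b_1\,e^{(4H-Q)t}\;,\qquad\qquad
 U \ = \ (1-w^2)\,e^{2Ht}-e^{-2Ht}\,b^2\;,
\ee
with $b_1$ a constant matrix. Since $U$ commutes with $b$, the upper right
block is $\D U=0$, where
\be
 \D \ \equiv \ \partial_t^2+Q\,\partial_t-4w
   \ = \ (\partial_t+2H)(\partial_t+Q-2H)\;.
\ee
Inserting $U$ we obtain
\be
 b_1^2\;e^{2(2H-Q)t} \ = \ 2HQ\,(1-w^2)\;.
\ee
If $b_1\neq0$, then $b_1^2$ is nonzero and negative semidefinite. Time
independence requires $Q=2H$, hence $w=0$, and the right side is positive, a
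contradiction. So $b$ is constant, and an $O(d,d)$ transformation sets it to
zero. We then have $\tr\,\dot\Z^2=-8dH^2(1-w^2)$, which must vanish. Up to this
constant $b$-field, the complete set of solutions is therefore
\be\label{class}
 \Z \ = \ \begin{pmatrix} w & 0\\ e^{-2Ht} & w\end{pmatrix}\;,\qquad
 w \ = \ H^2-\tfrac12HQ \ = \ \pm1\;,\qquad
 Q^2 \ = \ -\tfrac23\,(d\,w+\delta_Y)\;.
\ee
The constant solution $\Z=-{\bf 1}$ was noticed in \cite{CHM} and set aside
because it contains no metric. The nilpotent term in (\ref{class}) supplies
one. The conserved duality charge $e^{-\Phi}[\Z,\dot\Z]$ vanishes, which is the
counterpart of the condition $f(H)=0$ of \cite{HZessay,NunezRost}.

Three cases of (\ref{class}) deserve mention. In the first, $\phi$ is constant,
which means $Q=dH$. Then $w=(1-\frac d2)H^2$, there is no solution for $d=2$,
and otherwise
\be\label{check}
 H^2 \ = \ \frac{2}{|d-2|}\;,\qquad\qquad
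 \delta_Y \ = \ -\tfrac32\,d^2H^2-d\,w \ = \ -d(d+1)H^2\;.
\ee
With $n=d+1$, this reproduces both relations in (\ref{block}) without using
current algebra. It also shows that, within this ansatz, no choice of $Y$ can
change the Hubble scale. In the second case $\Phi$ is constant, as in
\cite{HZessay}. This requires $H^2=1$ and $\delta_Y=-d$, and for $d=3$ it is
achieved by $Y=\Sigma_4\times S^7$. String-frame vacua of the kind originally
proposed are thus realized as well. In the third case there is no internal
space. Then $w=-1$ and
\be
 Q^2 \ = \ \frac{2d}{3}\;,\qquad\qquad
 H \ = \ \tfrac14\Big(Q\pm\sqrt{Q^2-16}\,\Big)\;.
\ee
A string-frame $dS_D$ with linear dilaton therefore exists precisely for
$D\geq25$. For $D=26$ the two solutions have $\alpha'H^2=\frac23$ and
$\frac32$.

For $n\geq4$ the solution (\ref{check}) is locally gauge equivalent to the
block (\ref{T}). To see this, transform the block to flat slicing. The currents
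of the spatial translations have vanishing inner products, so they can be
written as $(\partial_i,\iota_i\beta)$ for a two-form $\beta$. Their brackets
vanish, which by (\ref{bracket}) means $\iota_j\iota_i\dd\beta=0$ and hence
$\dd\beta=0$. A gauge transformation removes $\beta$, after which the fields
depend only on $t$. The products of translations with rotations now force the
one-form parts of the rotation currents to be functions of $t$ times $\dd t$.
These are closed and generate nothing. Rotations thus act in the ordinary way
and exclude mixed time-space components. The block lies in the ansatz that we
have just classified.

This lets us test stability. Perturb $W$, $U$ and $g^{-1}$ by symmetric
traceless matrices $\hat W$, $\hat U$ and $e^{-2Ht}h$. The two scalar equations
in (\ref{friedmann}) are unaffected at linear order, and the matrix equation
gives
\be
 \D\big(e^{-2Ht}h\big) \ = \ 4e^{-2Ht}\,\hat W\;,\qquad
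 \D\hat W \ = \ 2e^{-2Ht}\,\hat U\;,\qquad \D\hat U \ = \ 0\;.
\ee
Eliminating $\hat W$ and $\hat U$, and writing
$\Box=-\partial_t^2-dH\partial_t$, we find for $Q=dH$
\be
 \Box\,\big(\Box-2(d-2)H^2\big)\big(\Box-4(d-4)H^2\big)\,h \ = \ 0\;.
\ee
There is a massless graviton mode and two further tensor modes. In four
dimensions one of them has $m^2=-4H^2$ and grows like $e^{Ht}$, so the vacuum
(\ref{dS4}) is unstable. The flat space of HSZ theory also has a tachyonic
tensor mode, with $m^2=-4/\alpha'$ \cite{HNZ}. For $d\geq5$ none of the modes
considered here grows, but we have not examined the other perturbations.

We end with the scope of these results. The vacua are non-perturbative, since
their curvature is of order $1/\alpha'$. They cannot be artifacts of a
truncated derivative expansion, because (\ref{eom}) is the whole theory. We
kept the massive fields throughout, and we do not claim that the same vacua can
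be seen in the power series $f(H)$ obtained by eliminating them. The
cosmological constant is of string size and so does not describe our Universe.
Nor do we obtain vacua of the conventional bosonic, heterotic or type II
strings. In particular there is no conflict with the worldsheet no-go argument
of \cite{Kutasov}, which continues de Sitter space to a sphere described by a
unitary theory. Our solutions also continue to spheres, but their currents have
level $-2$. The vacua (\ref{dS4}) do show that general covariance, exact duality
invariance and worldsheet Virasoro symmetry together allow classical de Sitter
compactifications. A proof that the conventional strings have none must use
more than these three properties.

\begin{thebibliography}{99}

\bibitem{Gautason}
F.~F.~Gautason, D.~Junghans and M.~Zagermann,
``On cosmological constants from $\alpha'$-corrections,'' arXiv:1204.0807.

\bibitem{HZessay}
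O.~Hohm and B.~Zwiebach,
``Non-perturbative de Sitter vacua via $\alpha'$ corrections,''
arXiv:1905.06583.

\bibitem{HZ}
O.~Hohm and B.~Zwiebach,
``Duality invariant cosmology to all orders in $\alpha'$,'' arXiv:1905.06963.

\bibitem{Krishnan}
C.~Krishnan,
``de Sitter, $\alpha'$-corrections \& duality invariant cosmology,''
arXiv:1906.09257.

\bibitem{Bernardo}
H.~Bernardo, R.~Brandenberger and G.~Franzmann,
``$O(d,d)$ covariant string cosmology to all orders in $\alpha'$,''
arXiv:1911.00088.

\bibitem{NunezRost}
C.~A.~N\'u\~nez and F.~E.~Rost,
``New non-perturbative de Sitter vacua in $\alpha'$-complete cosmology,''
arXiv:2011.10091.

\bibitem{CHM3}
T.~Codina, O.~Hohm and D.~Marques,
``General string cosmologies at order $\alpha'^3$,'' arXiv:2107.00053.

\bibitem{Basile}
I.~Basile and A.~Platania,
``String tension between de Sitter vacua and curvature corrections,''
arXiv:2103.06276;
I.~Basile, F.~Ferrarin, A.~Platania and M.~Zatti,
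``Worldsheet functional RG and the $\alpha'$-tower,'' arXiv:2611.03781.

\bibitem{HSZ}
O.~Hohm, W.~Siegel and B.~Zwiebach,
``Doubled $\alpha'$-geometry,'' JHEP {\bf 02} (2014) 065, arXiv:1306.2970.

\bibitem{HNZ}
O.~Hohm, U.~Naseer and B.~Zwiebach,
``On the curious spectrum of duality invariant higher-derivative gravity,''
arXiv:1607.01784.

\bibitem{CHM}
T.~Codina, O.~Hohm and D.~Marques,
``An $\alpha'$-complete theory of cosmology and its tensionless limit,''
arXiv:2211.09757.

\bibitem{Sugawara}
H.~Sugawara, ``A field theory of currents,''
Phys.\ Rev.\ {\bf 170} (1968) 1659;
P.~Goddard, A.~Kent and D.~Olive,
``Virasoro algebras and coset space models,''
Phys.\ Lett.\ B {\bf 152} (1985) 88.

\bibitem{GMS}
V.~Gorbounov, F.~Malikov and V.~Schechtman,
``On chiral differential operators over homogeneous spaces,''
arXiv:math/0008154;
P.~Cheung,
``Chiral differential operators: formal loop group actions and associated
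modules,'' arXiv:1205.7089.

\bibitem{ambi}
O.~Chandia and B.~C.~Vallilo,
``Ambitwistor pure spinor string in a type II supergravity background,''
arXiv:1505.05122;
K.~Roehrig and D.~Skinner,
``Ambitwistor strings and the scattering equations on AdS$_3\times S^3$,''
arXiv:2007.07234;
L.~Eberhardt, S.~Komatsu and S.~Mizera,
``Scattering equations in AdS: scalar correlators in arbitrary dimensions,''
arXiv:2007.06574.

\bibitem{Borel}
A.~Borel, ``Compact Clifford-Klein forms of symmetric spaces,''
Topology {\bf 2} (1963) 111.

\bibitem{Kutasov}
D.~Kutasov, T.~Maxfield, I.~Melnikov and S.~Sethi,
``Constraining de Sitter space in string theory,'' arXiv:1504.00056.

\end{thebibliography}

\end{document}
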